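\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{On predicting single-photon and multiphoton experiments with laser light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A laser tells us what a single photon will do in a passive linear interferometer. We determine how well it can do so when both the device and the detection event are arbitrary. With $N$ laser pulses, the least possible worst-case error in a single-photon probability is asymptotically $(\ln N)/\sqrt N$, and a simple rule attains it. For every $n$-photon state the least error is asymptotically a constant times $(\ln N)^n/\sqrt N$. These results follow from a pair of bounds that hold for every state of light and allow the pulses to be chosen adaptively.
\end{abstract}

\maketitle

\section{Introduction}

Lasers are easier to operate than single-photon sources, and it is natural to ask when one can stand in for the other. Barnett has explained why the substitution is exact in a passive linear interferometer: the single-photon amplitude evolves as the amplitude of a coherent state does, so the probability of reaching a port equals the fraction of the laser intensity found there \cite{Barnett}. He also identifies two restrictions. The argument does not cover nonlinear elements, and it does not cover correlations between detectors, such as those in antibunching \cite{Grangier} and the Hong-Ou-Mandel effect \cite{HOM}.

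Both restrictions can be lifted by combining data from several laser amplitudes, with weights of both signs. This possibility goes back to the diagonal representation of Glauber and Sudarshan and its refinement by Klauder \cite{GS,Klauder}. It underlies the decoy-state method \cite{Decoy}, coherent-state process tomography \cite{QPT} and several schemes for emulating photons \cite{Yuan,Valente,Navarrete,Mikhalychev,WangChau}. Negative weights amplify statistical noise, however, and to our knowledge the smallest achievable error has not been found, even for one photon.

We find this error here. With $N$ pulses it is asymptotically $(\ln N)/\sqrt N$ for a single photon, to be compared with $1/(2\sqrt N)$ for a true single-photon source. More generally, we associate with each state a function $b(s)$, defined by its characteristic function, which bounds the error from above and below. Under a regularity condition the bounds meet, and the error is asymptotically $b(\ln N)/(2\sqrt N)$. The condition holds for every state of bounded photon number, in any finite number of modes. We close by evaluating the cost for number states, multiphoton interference, cat states and squeezed light.

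\section{Laser and single-photon tests of an arbitrary device}

By a device we mean any quantum channel with $m$ input modes, followed by any measurement. We select one event, which might be a click, a coincidence or a range of homodyne readings. Its probability for the input state $\hat\rho$ is $\Tr(\hat\rho\hat E)$, where all that we know about $\hat E$ is that $0\le\hat E\le1$.

We may use the device $N$ times, and it is reset after each trial. In each trial we send in a coherent state $|\alpha\rangle$, with $\alpha\in\mathbb C^m$, and record $X=1$ if the event occurs and $X=0$ otherwise. The amplitude is unrestricted and may depend on random numbers and on earlier results, so all classical light is included. Finally we announce an estimate $p_{\rm est}$. The least worst-case root-mean-square error is
\begin{equation}
\Delta_N(\hat\rho)=\inf_{\rm strategies}\ \sup_{\hat E}\
\Big\langle\big[p_{\rm est}-\Tr(\hat\rho\hat E)\big]^2\Big\rangle^{1/2}.
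\end{equation}
Access to a fuller measurement record would not reduce this, because the device might have only two outcomes.

One family of strategies is signed sampling \cite{Mikhalychev}. Let $\nu$ be a real measure on $\mathbb C^m$ with total variation $\|\nu\|$, and put $\hat\sigma_\nu=\int|\alpha\rangle\langle\alpha|\,d\nu(\alpha)$. We draw $\alpha$ from $|\nu|/\|\nu\|$ and score $\frac12\pm\|\nu\|(X-\frac12)$, using the sign of $\nu$ at $\alpha$. The average score has mean $\frac12+\Tr[\hat\sigma_\nu(\hat E-\frac12)]$ and variance at most $\|\nu\|^2/(4N)$. Hence
\begin{equation}
\label{sampling}
\Delta_N^2\le\frac{\|\nu\|^2}{4N}+r^2,\qquad
r=\sup_{\hat E}\big|\Tr[(\hat\rho-\hat\sigma_\nu)(\hat E-\tfrac12)]\big|
\le\tfrac12\|\hat\rho-\hat\sigma_\nu\|_1,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The same pulses serve for every event.

Let us begin with one photon, in any superposition of paths and polarisations. Let $Y_k$ be the probability of the event when $k$ photons occupy this mode, so that we want $Y_1$. A laser pulse in the same mode, with random phase and mean photon number $\mu$, gives the event with probability $P(\mu)=e^{-\mu}\sum_kY_k\mu^k/k!$. The function $g=2P-1$ is entire and satisfies $g(0)+g'(0)=2Y_1-1$. As $|2Y_k-1|\le1$, we have
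\begin{equation}
|g(z^2)|\le e^{|z|^2-{\rm Re}\,z^2}=e^{2({\rm Im}\,z)^2}.
\end{equation}

Choose $c\ge0$ and $s\ge\frac32(1+c)$, and put $\kappa=2\sqrt s$ and $\mu_j=(j\pi/\kappa)^2$. We integrate $g(z^2)e^{-cz^2}/(z^2\sin\kappa z)$ around the strip $|{\rm Im}\,z|\le y$. Vertical closing segments placed midway between poles contribute nothing as they recede. Summing the residues gives
\begin{equation}
g'(0)+\Big(\frac{2s}{3}-c\Big)g(0)+2\sum_{j\ge1}\frac{(-1)^je^{-c\mu_j}}{\mu_j}\,g(\mu_j)
=\frac{\kappa}{2\pi i}\oint\frac{g(z^2)e^{-cz^2}}{z^2\sin\kappa z}\,dz.
\end{equation}
On each edge of the strip $|\sin\kappa z|\ge\sinh\kappa y$ and $\int|dz|/|z|^2=\pi/y$. The right side therefore has modulus at most $\kappa e^{(2+c)y^2}/(y\sinh\kappa y)$. Taking $y=\kappa/(4+2c)$, we obtain, for every device,
\begin{equation}
\label{rule}
\bigg|Y_1-\tfrac12-\sum_{j\ge0}w_j\big[P(\mu_j)-\tfrac12\big]\bigg|
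\le\frac{(2+c)\,e^{s/(2+c)}}{\sinh[2s/(2+c)]},
\end{equation}
where
\begin{equation}
\mu_j=\frac{j^2\pi^2}{4s},\qquad w_0=1+c-\frac{2s}{3},\qquad
w_j=\frac{2(-1)^{j+1}e^{-c\mu_j}}{\mu_j}\quad(j\ge1).
\end{equation}
The rule is to use equally spaced \emph{amplitudes} with alternating signs. It adapts the interpolation formula of Riesz \cite{Riesz}, with a Gaussian factor of the kind used in sampling theory \cite{Sampling}.

The total weight is $\sum_j|w_j|\le2s-1-c$. With $c=0$ and $s=\ln N$, Equation~(\ref{sampling}) gives
\begin{equation}
\label{explicit}
\Delta_N\le\sqrt{\frac{(\ln N-\frac12)^2+18}{N}}\qquad(N\ge5).
\end{equation}
We can avoid arbitrarily bright pulses by fixing $c>0$, taking $s=(1+c/2)\ln N$ and discarding all $\mu_j>(\ln N)/c$. The discarded terms add at most $2s/(3N)$ to the bias. Thus $O(\ln N)$ intensities, each of $O(\ln N)$ photons, give an error of at most $[1+c/2+o(1)](\ln N)/\sqrt N$.

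We shall see that the leading term in Equation~(\ref{explicit}) cannot be improved. It is helpful first to set it beside the three closest earlier works. Yuan, Zhang, L\"utkenhaus and Ma treat the same single-photon problem by polynomial extrapolation \cite{Yuan}. For equally spaced intensities they report a numerically fitted error of about $6.6N^{-0.39}$, and they treat several photons mode by mode. Mikhalychev and co-workers emulate more general states by signed sampling, finding the weights numerically for fixed probes \cite{Mikhalychev}. Most recently, Wang and Chau obtain the weights by regression, with settings correlated between ports \cite{WangChau}. These works supply methods of estimation. Our concern is the limit that applies to all such methods.

\section{Signed mixtures of coherent states}

The general result depends on the normally ordered characteristic function
\begin{equation}
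\chi(\xi)=e^{|\xi|^2/2}\Tr[\hat\rho\hat D(\xi)],\qquad
\hat D(\xi)=\exp(\xi\cdot\hat a^\dagger-\xi^*\cdot\hat a).
\end{equation}
For a coherent state this is the plane wave $e_\xi(\alpha)=\exp(\xi\cdot\alpha^*-\xi^*\cdot\alpha)$, and for $\hat\sigma_\nu$ it is $\tilde\nu(\xi)=\int e_\xi\,d\nu$. For any continuous $h$ with $h(-\xi)=h(\xi)^*$, we define
\begin{equation}
B_s[h]=\inf\big\{\|\nu\|:\ \tilde\nu(\xi)=h(\xi)\ \text{for}\ |\xi|^2\le s\big\},
\qquad b(s)=B_s[\chi].
\end{equation}
This is Beurling's minimal extrapolation norm \cite{Beurling}. We may think of $b(s)$ as the least weight of a filtered $P$ function \cite{Kiesel} that is exact within a ball. It is nondecreasing in $s$, and $B_s[h]\ge|h(\xi)|$ throughout the ball.

We need two tools. The first is the dual formula
\begin{equation}
\label{dual}
B_s[h]=\sup_f\frac{\int f(\xi)h(\xi)\,d^{2m}\xi}{\sup_\alpha|F(\alpha)|},\qquad
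F(\alpha)=\int f(\xi)e_\xi(\alpha)\,d^{2m}\xi.
\end{equation}
Here $f\ne0$ is smooth, has compact support in $|\xi|^2<s$ and obeys $f(-\xi)=f(\xi)^*$, so that $F$ is real and rapidly decreasing. Any admissible $\nu$ has $\int fh=\int F\,d\nu$, which bounds the supremum by $B_s[h]$. Conversely, if the supremum is finite, the Hahn-Banach theorem extends $F\mapsto\int fh$, with the same norm, to all continuous functions vanishing at infinity. The extension is a real measure with $\int f(\tilde\nu-h)=0$ for every $f$, and so is admissible. This proves Equation~(\ref{dual}) and shows that the infimum is attained when finite.

The second tool is a trace-norm estimate. For smooth $f$ of compact support, let $\hat T[f]=\pi^{-m}\int f(\xi)\hat D(-\xi)\,d^{2m}\xi$. Then $\Tr(\hat T[f]\hat D(\xi))=f(\xi)$, and the Hilbert-Schmidt norm is given by $\|\hat T[f]\|_2^2=\pi^{-m}\int|f|^2$ \cite{Cahill}. The operator $\hat H=\prod_j\hat a_j\hat a_j^\dagger$ has $\|\hat H^{-1}\|_2=(\pi^2/6)^{m/2}$. We also have
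\begin{equation}
\hat a_j^\dagger\hat D=(\xi_j^*/2+\partial/\partial\xi_j)\hat D,\qquad
\hat a_j\hat D=(\xi_j/2-\partial/\partial\xi_j^*)\hat D.
\end{equation}
Integration by parts gives $\hat H\hat T[f]=\hat T[\mathcal Lf]$, where $\mathcal L$ is a product of $2m$ first-order operators of this type. It follows that
\begin{equation}
\label{tracenorm}
\|\hat T[f]\|_1\le\|\hat H^{-1}\|_2\,\|\hat T[\mathcal Lf]\|_2 .
\end{equation}

Fix a smooth function $\theta$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$, and put $\theta_s(\xi)=\theta(|\xi|^2-s)$. For $s\ge1$ we define
\begin{equation}
\hat K_s=\hat T\big[\theta_se^{|\xi|^2/2}\big],\qquad
\hat J_s=\hat T\big[(\theta_{s+1}-\theta_s)e^{-|\xi|^2/2}\big].
\end{equation}
The first function in brackets is supported in $|\xi|^2\le s+1$, and its derivatives with respect to $|\xi|^2$ are $O(e^{s/2})$. The second is supported in $s\le|\xi|^2\le s+2$, with derivatives $O(e^{-s/2})$. Each of the $2m$ factors in $\mathcal L$ costs $O(\sqrt s)$, and the supports have volume $O(s^m)$. Equation~(\ref{tracenorm}) therefore gives
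\begin{equation}
\label{KJ}
\|\hat K_s\|_1\le\Lambda(s)e^{s/2},\qquad
\|\hat J_s\|_1\le\Lambda(s)e^{-s/2},\qquad\Lambda(s)=Cs^{2m},
\end{equation}
where $C\ge1$ depends only on $m$.

We can now construct devices that are hard to test with a laser. Take $f$ as in Equation~(\ref{dual}), scaled so that $\sup|F|=1$, and form the Hermitian operator
\begin{equation}
\hat G=\int f(\xi)e^{|\xi|^2/2}\hat D(\xi)\,d^{2m}\xi
=\pi^{-m}\int F(\alpha)\hat D(\alpha)\hat K_s\hat D^\dagger(\alpha)\,d^{2m}\alpha.
\end{equation}
The two forms agree by Fourier inversion, because $\hat D(\alpha)\hat D(\xi)\hat D^\dagger(\alpha)=e_\xi(\alpha)^*\hat D(\xi)$ and $\theta_s=1$ on the support of $f$. The first form shows that $\langle\alpha|\hat G|\alpha\rangle=F(\alpha)$ and $\Tr(\hat\rho\hat G)=\int f\chi$. In the second we diagonalise $\hat K_s$ and use the identity
\[
\pi^{-m}\int\hat D(\alpha)|\psi\rangle\langle\psi|\hat D^\dagger(\alpha)\,d^{2m}\alpha=1,
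\]
valid for every unit vector \cite{Werner}. This gives $\|\hat G\|\le\|\hat K_s\|_1$. In particular, $b(s)\le\Lambda(s)e^{s/2}$ is finite for every state.

Let $0<\delta\le e^{-s/2}/\Lambda(s)$. For $|\tau|\le1$ the operator $\hat E_\tau=\frac12(1+\tau\delta\hat G)$ describes a valid device. A pulse of any amplitude gives the event with probability $\frac12[1+\tau\delta F(\alpha)]$, so its Fisher information about $\tau$ is at most $\delta^2/(1-\delta^2)$. If we fix the random numbers used by a strategy, the probability of its record is a product of $N$ such conditional probabilities. The conditional informations add, and the record carries information at most $I=N\delta^2/(1-\delta^2)$, however the pulses are adapted.

The van Trees inequality \cite{Gill} states that, for a smooth prior density $\varpi(\tau)$ vanishing at the ends of the interval, the average squared error of any estimate of $\tau$ is at least $(I+\int\varpi'^2/\varpi)^{-1}$. We choose $\varpi=\cos^2(\pi\tau/2)$, for which the integral is $\pi^2$, and then average over the random numbers. The probability to be predicted is $\frac12(1+\tau\delta\int f\chi)$, and $\int f\chi$ can be made as close to $b(s)$ as we wish. We arrive at the lower bound
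\begin{equation}
\label{lower}
\Delta_N(\hat\rho)\ge\frac{b(s)}{2}\left(\frac{N}{1-\delta^2}+\frac{\pi^2}{\delta^2}\right)^{-1/2}.
\end{equation}

For the upper bound we use signed sampling with a measure $\nu$ that attains $b(s+1)$. Let $\nu_k$ attain $b(s+k+2)$, and define
\begin{equation}
\hat A_k=\int\hat D(\alpha)\hat J_{s+k}\hat D^\dagger(\alpha)\,d(\nu_k-\nu)(\alpha),\qquad k=0,1,\ldots.
\end{equation}
Equation~(\ref{KJ}) gives $\|\hat A_k\|_1\le2b(s+k+2)\Lambda(s+k)e^{-(s+k)/2}$. As $\tilde\nu_k=\chi$ on the support of $\theta_{s+k+1}-\theta_{s+k}$, we have
\begin{equation}
\Tr[\hat A_k\hat D(\xi)]=(\theta_{s+k+1}-\theta_{s+k})\,e^{-|\xi|^2/2}(\chi-\tilde\nu).
\end{equation}
The sum over $k$ telescopes, and $\theta_s(\chi-\tilde\nu)=0$, so the sum is $\Tr[(\hat\rho-\hat\sigma_\nu)\hat D(\xi)]$. A trace-class operator is determined by its characteristic function. Hence $\hat\rho-\hat\sigma_\nu=\sum_k\hat A_k$ whenever the trace norms are summable, and Equation~(\ref{sampling}) gives
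\begin{equation}
\label{upper}
\Delta_N(\hat\rho)\le\frac{b(s+1)}{2\sqrt N}+\sum_{k=0}^\infty\Lambda(s+k)\,e^{-(s+k)/2}\,b(s+k+2).
\end{equation}
If the series diverges the inequality is trivial. The use of a dual pair of extremal problems to match an estimator with a lower bound follows Donoho and Liu \cite{Donoho}. A frequency cut-off of order $\sqrt{\ln N}$ is also familiar from noisy homodyne tomography \cite{Butucea}.

Equations~(\ref{lower}) and (\ref{upper}) hold for every state and every $s\ge1$. They have three consequences. The first identifies the states that can be emulated at the shot-noise rate. Fixing $s$ and taking $\delta=N^{-1/4}$ for large $N$ shows that $\liminf\sqrt N\Delta_N\ge b(s)/2$. If $b$ is bounded, the argument for Equation~(\ref{dual}), with $s=\infty$, gives a measure of norm $\sup_sb(s)$ that represents $\hat\rho$ exactly. Sampling from it has no bias. Therefore
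\begin{equation}
\label{Pnorm}
\lim_{N\to\infty}\sqrt N\,\Delta_N(\hat\rho)=\tfrac12\|P_{\hat\rho}\|,
\end{equation}
where $\|P_{\hat\rho}\|$ is the total variation of the Glauber-Sudarshan function, taken as infinite if that function is not a finite measure. The limit equals $\frac12$ precisely for classical states. The negativity of the $P$ function is a known measure of nonclassicality \cite{Tan}, and the corresponding robustness is known to diverge for many states \cite{Regula}. The other two consequences give the error in such cases.

Suppose next that $s^{-1}\ln b(s)\to\lambda$, which requires $0\le\lambda\le\frac12$. We take $s=\ln N$ in both bounds, with the largest permitted $\delta$. For $\lambda<\frac12$ the series in Equation~(\ref{upper}) is dominated by a geometric one, and for $\lambda=\frac12$ we use $\Delta_N\le\frac12$. In either case
\begin{equation}
\label{exponent}
\Delta_N(\hat\rho)=N^{\lambda-1/2+o(1)}.
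\end{equation}

Finally, suppose that there are constants $A$ and $s_0$ such that
\begin{equation}
\label{regular}
b(t)\le b(s)\exp\big[A(1+t-s)/\sqrt s\,\big]\qquad\text{for all }t\ge s\ge s_0.
\end{equation}
Write $\ell=\ln N$ and $s_\pm=\ell\pm(4m+2)\ln\ell$. In Equation~(\ref{lower}) we take $s=s_-$ and the largest permitted $\delta$. Then $\delta^{-2}=O(N/\ell^2)$ and $\delta^2=O(\ell^2/N)$, so the bound is $[1-O(\ell^{-2})]\,b(s_-)/(2\sqrt N)$. In Equation~(\ref{upper}) we take $s=s_+$. For large $N$ we have $b(s_++k+2)\le b(s_+)e^{(k+3)/4}$, so the series is $O(b(s_+)/(\ell\sqrt N))$. Equation~(\ref{regular}) also gives $b(s_++1)/b(s_-)=1+O(\ln\ell/\sqrt\ell)$. The two bounds therefore meet, and we have proved our main result:
\begin{equation}
\label{main}
\Delta_N(\hat\rho)=\frac{b(\ln N)}{2\sqrt N}\left[1+O\!\left(\frac{\ln\ln N}{\sqrt{\ln N}}\right)\right].
\end{equation}
In words, $N$ laser pulses can reproduce the characteristic function out to a radius $\sqrt{\ln N}$. The error is shot noise multiplied by the least weight needed to do so.

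\section{Limitations}

A laser can thus predict any of these experiments, but nonclassical inputs carry an unavoidable cost. To evaluate it we use a convexity argument in the manner of P\'olya \cite{Polya}. Let $\psi$ be smooth, even, nonnegative and convex on $[-R,R]$, with $R=\sqrt s$. Its Fourier series $\sum_jc_je^{ij\pi t/R}$ has $c_0\ge0$, and two integrations by parts give
\begin{equation}
c_j=\frac{R}{j^2\pi^2}\int_0^R\psi''(t)\big[(-1)^j-\cos(j\pi t/R)\big]\,dt\qquad(j\ne0).
\end{equation}
Hence $(-1)^jc_j\ge0$ and $\sum_j|c_j|=\psi(R)$. If $t={\rm Re}(u^*\cdot\xi)$ for a unit vector $u$, each exponential in the series is $e_\xi(\alpha)$ with $\alpha=-ij\pi u/(2R)$. It follows that
\begin{equation}
\label{convex}
B_s\big[\psi\big({\rm Re}(u^*\cdot\xi)\big)\big]\le\psi(\sqrt s).
\end{equation}

\subsection{Single photons and number states}

Let $\hat\rho$ be any state, pure or mixed, with at most $n\ge1$ photons in total. Let $p_n>0$ be the probability that it has exactly $n$. Then $\chi$ is a polynomial whose part of highest degree is
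\begin{equation}
h(\xi)=\frac{(-1)^n}{(n!)^2}\Tr\big[\hat\rho\,(\xi\cdot\hat a^\dagger)^n(\xi^*\cdot\hat a)^n\big].
\end{equation}
Each homogeneous part has finite $B_1$, as we see by multiplying it by a smooth cut-off. Rescaling $\xi$ shows that $B_s=s^{d/2}B_1$ for a part of degree $d$. The triangle inequality now gives
\begin{equation}
\label{poly}
b(s)=\beta s^n+O(s^{n-1/2}),\qquad\beta=B_1[h].
\end{equation}

To bound $\beta$ from below we use the spherical wave $\cos(2t|\alpha|)$, with $0<t<1$. Regarded as a function of the $2m$ real components of $\alpha$, it has an entire extension bounded by $e^{2t|{\rm Im}\,z|}$. This is because $|{\rm Im}\sqrt{z\cdot z}|\le|{\rm Im}\,z|$ for $z\in\mathbb C^{2m}$. By the Paley-Wiener-Schwartz theorem \cite{Hormander}, it contains only wavevectors of length at most $2t$, which correspond to $|\xi|\le t$.

Let $\omega$ be real, with $|\omega|\le\omega(0)=1$ and with a smooth, compactly supported Fourier transform. For small $\epsilon$ the function $F(\alpha)=(-1)^n\cos(2t|\alpha|)\,\omega(\epsilon\alpha)$ is then allowed in Equation~(\ref{dual}) with $s=1$. Expanding $e_\xi$ shows that $\int fh$ is the normally ordered expectation value of the degree-$2n$ Taylor term of $F$. As $\epsilon\to0$ and $t\to1$, that term tends to $4^n|\alpha|^{2n}/(2n)!$. The normally ordered form of $|\alpha|^{2n}$ has expectation value $n!\,p_n$, so
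\begin{equation}
\label{betalower}
\beta\ge p_n\frac{4^n\,n!}{(2n)!}>0.
\end{equation}
Equation~(\ref{poly}) therefore implies Equation~(\ref{regular}), and for every such state
\begin{equation}
\label{nphoton}
\Delta_N(\hat\rho)\sim\frac{\beta}{2}\,\frac{(\ln N)^n}{\sqrt N}.
\end{equation}

If all $n$ photons occupy one mode $u$, then $h=(-1)^n|u^*\cdot\xi|^{2n}/n!$. The average of $[{\rm Re}(e^{-i\varphi}u^*\cdot\xi)]^{2n}$ over the phase $\varphi$ is $4^{-n}\binom{2n}{n}|u^*\cdot\xi|^{2n}$. Equation~(\ref{convex}) then gives $\beta\le4^nn!/(2n)!$. By convexity of $B_1$, Equation~(\ref{betalower}) is an equality whenever the $n$-photon part of $\hat\rho$ is a mixture of such states. Mathematically, this constant is a sharp Bernstein constant for powers of the Laplacian, of the kind surveyed in Ref.~\cite{Gorbachev}.

Every one-photon part is a mixture of this type. We conclude that
\begin{equation}
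\label{sharp}
\Delta_N\sim p_1\frac{\ln N}{\sqrt N}\quad\text{(at most one photon)},\qquad
\Delta_N(|n\rangle)\sim\frac{2^{2n-1}n!}{(2n)!}\,\frac{(\ln N)^n}{\sqrt N}.
\end{equation}
The rule in Equation~(\ref{rule}) is thus asymptotically optimal, including its constant. It applies to coincidences as well as to single counts, and so predicts antibunching. There is no conflict with the classical bound on coincidences, because the subtraction takes place in the data.

\subsection{Multiphoton interference}

Consider one photon in each of $n$ modes. For $n=2$ this is the Hong-Ou-Mandel input. Here $h=(-1)^n\prod_j|\xi_j|^2$. Put $t_j={\rm Re}(e^{-i\varphi_j}\xi_j)$, so that $\prod_j|\xi_j|^2$ is $2^n$ times the average of $\prod_jt_j^2$ over independent phases. We use the polarisation identity
\begin{equation}
(2n)!\prod_{j=1}^nt_j^2=\sum_{q\in\{-1,0,1\}^n}(-2)^{n-k(q)}(q\cdot t)^{2n},
\end{equation}
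where $k(q)$ is the number of nonzero entries of $q$. To check it, note that the sum takes a second difference in each $q_j$. This removes every monomial in which some $q_j$ has zero or odd degree, leaving only $\prod_jq_j^2$.

For $q\ne0$ we have $q\cdot t=\sqrt k\,{\rm Re}(u^*\cdot\xi)$ for a unit vector $u$, so Equation~(\ref{convex}) gives $B_1[(q\cdot t)^{2n}]\le k^n$. There are $2^k\binom nk$ vectors $q$ with $k$ nonzero entries. Together with Equation~(\ref{betalower}), this yields
\begin{equation}
\label{multi}
\Big(\frac2n\Big)^n\le\frac{4^nn!}{(2n)!}\le\beta
\le\frac{4^n}{(2n)!}\sum_{k=1}^n\binom nkk^n\le\Big(\frac{10}{n}\Big)^n.
\end{equation}
The first step uses $(2n)!/n!\le(2n)^n$. The last uses $(2n)!\ge(2n/e)^{2n}$, $k^n\le(4n/5e)^ne^{5k/4}$ and $\frac45e(1+e^{5/4})<10$.

For the Hong-Ou-Mandel input, the least error is therefore asymptotic to $(\ln N)^2/\sqrt N$ times a constant between $\frac23$ and $2$. For more photons it pays to correlate the intensities in different ports. Applying the optimal single-photon rule to each port separately has total weight asymptotic to $2^n(\ln N)^n$. Equation~(\ref{multi}) shows that the optimal joint scheme divides this by at least $(n/5)^n$.

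\subsection{Cat states and squeezed light}

The general result is not confined to bounded photon number. The cat state proportional to $|\gamma\rangle+|{-\gamma}\rangle$, with $\gamma>0$, has
\begin{equation}
\chi(\xi)=\frac{\cos(2\gamma\,{\rm Im}\,\xi)+e^{-2\gamma^2}\cosh(2\gamma\,{\rm Re}\,\xi)}{1+e^{-2\gamma^2}}.
\end{equation}
The cosine has weight one, and Equation~(\ref{convex}) applies to the hyperbolic cosine. Thus $b(s)\le\chi(\sqrt s)$, and the reverse inequality always holds. Equation~(\ref{regular}) follows, since $b(t)/b(s)\le e^{2\gamma(\sqrt t-\sqrt s)}$, and so
\begin{equation}
\Delta_N\sim\frac{e^{2\gamma\sqrt{\ln N}}}{4(1+e^{2\gamma^2})\sqrt N}.
\end{equation}

Now take any Gaussian state whose smallest quadrature variance is $v<1$ times that of the vacuum. Then $|\chi(\xi)|\le e^{(1-v)|\xi|^2/2}$, with equality along a line, so $b(s)\ge e^{(1-v)s/2}$. The inverse Fourier transform of $\theta_s\chi$ is an admissible density. By the Cauchy-Schwarz inequality and Plancherel's theorem, its weight is bounded by a constant times the sum of the $L^2$ norms of the derivatives of $\theta_s\chi$ up to order $m+1$. These are at most $e^{(1-v)s/2}$ times a polynomial in $s$. Equation~(\ref{exponent}) gives
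\begin{equation}
\Delta_N=N^{-v/2+o(1)}.
\end{equation}
Squeezing changes the power of $N$, and at sufficiently high precision any squeezed Gaussian state is harder to emulate than any fixed number of photons.

\section{Conclusion}

The correspondence between laser light and single photons extends to arbitrary devices and detection events, at a cost that we have determined. Predicting a single-photon probability to a small root-mean-square error $\varepsilon$ takes asymptotically $4\varepsilon^{-2}\ln^2(1/\varepsilon)$ pulses. Equally spaced amplitudes achieve this, and no adaptive use of classical light does better. Each further photon adds one power of $\ln N$ to the error.

Some qualifications should be kept in mind. Our lower bounds concern the worst device, and the logarithm can disappear when more is known, as it does for the linear interferometers of Ref.~\cite{Barnett}. We have assumed calibrated amplitudes and a device without memory between trials. The asymptotic formulae hold for a fixed state as $N$ grows, and they concern the prediction of probabilities rather than the production of nonclassical light. Finally, the constant $\beta$ is defined exactly for every state of bounded photon number, but we have evaluated it only for the states that saturate Equation~(\ref{betalower}) as described above. For the Hong-Ou-Mandel input we have located it only within a factor of three.

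\end{document}
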